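\documentclass[12pt]{amsart}

\title[Bordered HF modules by cutting disks]{Bordered Heegaard Floer modules for genus one diagrams by cutting disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Id}{\mathbb I}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\Ainf}{A_\infty}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Algm}{\mathcal A_-}
\newcommand{\HD}{\mathcal H}
\newcommand{\CD}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\CFAm}{\mathit{CFA}^-}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFDDm}{\mathit{CFDD}^-}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
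\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Sethi describes the weighted $\Ainf$-module of the $(p,1)$-cable, in the \emph{minus} flavor of bordered Heegaard Floer homology, by counting planar graphs, and verifies its structure relations by a case analysis of these graphs. We derive the relations from a single bijection, which cuts a tiled disk along a straight path. The argument needs no classification of the graphs, and it applies unchanged to every genus one diagram. We also recover the inductive description of the operations for the cable, and give a short proof that the \emph{hat} module determines the associated weighted type D module.
\end{abstract}

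\maketitle
\tableofcontents

\section{Introduction}

Heegaard Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSz04a}, studies a three-manifold by counting pseudoholomorphic disks associated to a Heegaard diagram. A second basepoint in the diagram leads to an invariant of knots \cite{OSz04b,Ras03}. Both theories have a \emph{hat} flavor, in which the disks must avoid a basepoint, and a more informative \emph{minus} flavor, in which they may cross it.

The bordered theory of Lipshitz, Ozsv\'ath, and Thurston \cite{LOT18} computes the \emph{hat} flavor from modules attached to the pieces of a decomposition. It is well suited to satellite knots, since the module of a pattern need only be found once. For the $(p,1)$-cable, this was done by Petkova \cite{Pet13}.

For torus boundary, the same authors have constructed \emph{minus} invariants: a weighted $\Ainf$-algebra $\Algm$ \cite{LOT21}, and weighted modules $\CFAm$ over it \cite{LOT23}. The algebra is combinatorial. The structure relations for the modules are proved analytically, from the ends of moduli spaces of pseudoholomorphic curves.

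Sethi \cite{Set25} describes the module of a genus one diagram $\CD_p$ for the $(p,1)$-cable by counting \emph{module tiling patterns}, the planar graphs dual to certain immersed disks. The main theorem of that paper \cite[Theorem~3.17]{Set25} is that these counts satisfy the weighted $\Ainf$ relations. Its proof treats the solid torus, the $(2,1)$-cable, and the $(p,1)$-cable in succession, and pairs off ten families of terms. One family depends on the diagram, and is handled by inspecting the patterns that occur. For this reason, the extension to other $(1,1)$-patterns is left there as an expectation \cite[Section~3.3]{Set25}.

In this paper, we prove the relations for all genus one diagrams at once (Theorem~\ref{thm:main}). Each term of a relation consists of a disk that is either whole or broken. Every broken term arises exactly once by cutting a disk along a straight path. The disk being cut is either a whole term, with one place to begin the cut, or a disk with an obtuse corner, with two. So the number of terms is even. The two ends of a cut can be examined independently of each other, and all we use about the $\beta$-circle is that it is embedded and not contractible.

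Section~\ref{sec:background} defines the algebra and the modules. Section~\ref{sec:cutting} constructs the bijection, and Section~\ref{sec:relations} deduces the theorem. The rest of the paper is not needed for this proof. In Section~\ref{sec:cables}, we use the same cut to recover Sethi's inductive description of the operations on $\CFAm(\CD_p)$. In Section~\ref{sec:properties}, we reprove Sethi's uniqueness theorem \cite[Theorem~4.16]{Set25}, with one grading computation in place of one for each pair of generators.

Cutting and regluing polygons is an old technique. That a non-convex corner can be cut in two ways is the reason for $\partial^2=0$ in work of Chekanov \cite{Che02}, Abouzaid \cite[Lemma~2.11]{Abo08}, and de Silva, Robbin, and Salamon \cite[Section~10]{dSRS14}. Cutting along the edge that factors a chord is used for $\Algm$ in \cite[Section~3]{LOT21}, and for curved gentle algebras by Bocklandt and van de Kreeke \cite{BK23}; see also \cite[Proposition~3.8]{HKS21}. Both devices appear in individual cases of Sethi's proof, which is the closest antecedent of ours. Our contribution is to treat them as one operation with one inverse. This removes every step that depends on the diagram.

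There are other approaches to the knot Floer homology of satellites, through immersed curves \cite{Che19,Han23} and through the link surgery formula \cite{Zem21}. We do not use them.

\section{Bordered Heegaard Floer homology in genus one}
\label{sec:background}

This section fixes our conventions, which are those of \cite{LOT21,Set25}. We work with disks throughout, in place of their dual graphs.

\subsection{Weighted modules}

Let $R=\FF_2[U,V]$. Let $A$ be the path algebra over $R$ with arrows $\rho_1,\rho_3\colon\iota_0\to\iota_1$ and $\rho_2,\rho_4\colon\iota_1\to\iota_0$, modulo $\rho_{i+1}\rho_i=0$ for $i\in\ZZ/4\ZZ$. It has a basis consisting of $\iota_0$, $\iota_1$, and the \emph{chords} $\rho_{i,\dots,j}=\rho_i\rho_{i+1}\cdots\rho_j$. The \emph{length} of a chord is its number of factors. All operations are multilinear over $R\iota_0\oplus R\iota_1$.

We define operations $\mu^w_n\colon A^{\otimes n}\to A$, for $n,w\geq0$, in Section~\ref{sec:algebra}. A \emph{weighted $\Ainf$-module} $M$ has operations $m^w_{1+n}\colon M\otimes A^{\otimes n}\to M$ satisfying the \emph{$\Ainf$ relations}
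\begin{equation}\label{eq:relation}
\begin{split}
&\sum m^{w_1}\bigl(m^{w_2}(\x,a_1,\dots,a_i),a_{i+1},\dots,a_n\bigr)\\
&\qquad+\sum m^{w_1}\bigl(\x,a_1,\dots,a_i,\mu^{w_2}(a_{i+1},\dots,a_j),a_{j+1},\dots,a_n\bigr)=0
\end{split}
\end{equation}
for all $n,w\geq0$. The sums run over $w_1+w_2=w$ and over $0\leq i\leq n$, respectively $0\leq i\leq j\leq n$. Our operations are \emph{strictly unital}: $1=\iota_0+\iota_1$ is a unit for $\mu^0_2$ and $m^0_2$, and any other operation vanishes when one of its inputs is $1$.

\subsection{Tiled disks}

Let $T^2=\RR^2/\ZZ^2$. The vertical and horizontal grid lines project to circles $\alpha_1$ and $\alpha_2$, which meet at a point $q$. They correspond to $\iota_0$ and $\iota_1$ respectively. Label the corners of the unit square $1,2,3,4$ clockwise from the top right. The quadrants at $q$ are then also numbered clockwise.

A \emph{genus one diagram} $\HD$ consists of an embedded, non-contractible circle $\beta\subset T^2$ that misses $q$ and is transverse to the $\alpha_i$, together with two basepoints $\mathsf w$ and $\mathsf z$ off the curves. The curves form a $4$-valent graph. We color its edges red on the $\alpha_i$ and blue on $\beta$. Its faces, the \emph{regions}, are the polygons into which $\beta$ cuts the square.

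\begin{definition}
A \emph{tiled disk} is an oriented disk $D$ assembled from finitely many copies of regions, called \emph{tiles}. Two tiles may be glued along an edge if they lie on opposite banks of that edge in $T^2$, and exactly four quadrants must meet at each interior vertex. We consider tiled disks up to isomorphism.
\end{definition}

The tiles define a map $D\to T^2$, which is an immersion away from the boundary vertices. Conversely, an immersed disk with boundary on the curves is tiled by the preimages of the regions.

A vertex of $D$ is a \emph{puncture} if it lies over $q$, and a \emph{crossing} otherwise. We only consider disks in which each boundary crossing has one, two, or three quadrants, and call it \emph{acute}, \emph{flat}, or \emph{obtuse} accordingly. The acute and obtuse crossings are the \emph{corners}. They are the places where $\partial D$ changes color.

A boundary puncture may have any number of quadrants. Their labels, read clockwise, spell a chord. The \emph{weight} of $D$ is its number of interior punctures. The \emph{monomial} of $D$ is $U^kV^l$, where $k$ and $l$ are the numbers of tiles over $\mathsf w$ and $\mathsf z$.

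Call a non-empty edge path in $D$ \emph{straight} if it has a single color, never backtracks, and has only crossings as inner vertices.

\begin{lemma}\label{lem:straight}
A straight path in a tiled disk is embedded. In particular, a tiled disk without corners has red boundary.
\end{lemma}

\begin{proof}
A closed straight subpath would map to a non-zero multiple of $\alpha_1$, $\alpha_2$, or $\beta$, and yet be contractible. An entirely blue boundary would be a closed straight path.
\end{proof}

The punctures and corners divide $\partial D$ into straight paths, which we call its \emph{sides}.

\subsection{The torus algebra}
\label{sec:algebra}

An \emph{algebra disk} is a tiled disk with red boundary and a chosen side, the \emph{root}. Its \emph{chord sequence} lists the chords along the oriented boundary, beginning after the root. Its tiles make up some number $d$ of whole squares, so its monomial is $(UV)^d$.

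The operation $\mu^0_2$ is the product of $A$, and the \emph{curvature} $\mu^1_0$ is the sum of the four chords of length four. All other operations on chords count algebra disks. A disk with $d$ squares, weight $w$, and chord sequence $(a_1,\dots,a_k)$ contributes
\begin{itemize}
\item the \emph{centered} term $(UV)^d\iota$ to $\mu^w_k(a_1,\dots,a_k)$, where $\iota$ is the idempotent of the root;
\item the \emph{extended} term $(UV)^d\tau$ to $\mu^w_k(\tau a_1,\dots,a_k)$ for each chord $\tau$ with $\tau a_1\neq0$, and to $\mu^w_k(a_1,\dots,a_k\tau)$ for each chord $\tau$ with $a_k\tau\neq0$.
\end{itemize}
This defines $\Algm^{U,V}$. It is the algebra of \cite[Section~3]{LOT21}, with $UV$ in place of their variable $U$. Their centered tiling patterns are the graphs dual to the squares of algebra disks. Our proof of Theorem~\ref{thm:main} uses only this definition, and not the structure relations of the algebra.

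\subsection{The type A module}

The \emph{generators} of $\HD$ are the points of $(\alpha_1\cup\alpha_2)\cap\beta$. A \emph{bigon from $\x$ to $\y$} is a tiled disk whose oriented boundary consists of a red arc, from a corner over $\x$ to a corner over $\y$, followed by a blue arc. Its chord sequence is read along the red arc, and may be empty. A \emph{module disk} is a bigon with two acute corners.

\begin{definition}\label{def:module}
The module $\CFAm(\HD)$ is free over $R$ on the generators, each lying in the idempotent of its $\alpha$-circle. It is strictly unital. For chords $a_1,\dots,a_n$, the coefficient of $\y$ in $m^w_{1+n}(\x,a_1,\dots,a_n)$ is the sum of the monomials of the module disks from $\x$ to $\y$ with weight $w$ and chord sequence $(a_1,\dots,a_n)$.
\end{definition}

These sums are finite. Indeed, lift a module disk to $\RR^2$, starting at a fixed lift of $\x$. The image of its red arc is determined by $\x$, $\y$, and the chords. Its blue arc is the segment joining the ends of the red arc in a lift of $\beta$, which is an embedded line. The number of tiles over each region is a winding number of this loop. So the tiles are determined, and there are finitely many ways to glue them.

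\begin{remark}
A module tiling pattern in \cite[Section~3.1.1]{Set25} is by definition the decorated dual graph of an immersed disk, with the edges dual to $\beta$ contracted. It is another notation for the disk. Its vertices stand for squares or pieces of squares, the pieces being identified by following $\beta$ along the blue arc, and its edges say how to glue them. Thus Definition~\ref{def:module} is the count of module tiling patterns in Sethi's theorem. The comparison of this count with pseudoholomorphic curves plays no role below.
\end{remark}

\section{Description of \texorpdfstring{$\CFAm$}{CFA minus} by cutting disks}

\subsection{Cutting and zipping}
\label{sec:cutting}

Fix generators $\x$ and $\y$, chords $a_1,\dots,a_n$, and a weight $w$. Expand the coefficient of $\y$ on the left of Equation~\eqref{eq:relation} using the definitions. Each summand is a configuration of one or two tiled disks, and contributes the product of their monomials. We name these \emph{terms} after the inner operation.

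\begin{enumerate}[leftmargin=3em]
\item[(P)] \emph{Product.} A module disk from $\x$ to $\y$ with chord sequence $(a_1,\dots,a_ia_{i+1},\dots,a_n)$.

\item[(Z)] \emph{Centered operation.} An algebra disk with chord sequence $(a_1,\dots,a_n)$, whose root passes over $\x$. Here $\x=\y$, since unitality forces the outer operation to be $m^0_2$.

\item[(C)] \emph{Curvature.} A module disk from $\x$ to $\y$ with chord sequence $(a_1,\dots,a_i,\sigma,a_{i+1},\dots,a_n)$, where $\sigma$ has length four.

\item[(E)] \emph{Extended operation.} A module disk from $\x$ to $\y$ with chord sequence
\[(a_1,\dots,a_i,\tau,a_{j+1},\dots,a_n),\]
together with an algebra disk. The chord sequence of the latter is either $(a',a_{i+2},\dots,a_j)$ with $a_{i+1}=\tau a'$, or $(a_{i+1},\dots,a_{j-1},a')$ with $a_j=a'\tau$.

\item[(M)] \emph{Module operation.} Module disks from $\x$ to some $\z$ and from $\z$ to $\y$, whose chord sequences concatenate to $(a_1,\dots,a_n)$.
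\end{enumerate}
The indices and factorizations are part of the data. The total weight is $w-1$ in (C), and $w$ otherwise. We call the terms (P) and (Z) \emph{whole}, and the other three \emph{broken}. We need one more kind of disk, which is not a term.
\begin{enumerate}[leftmargin=3em]
\item[(O)] A bigon from $\x$ to $\y$ with weight $w$ and chord sequence $(a_1,\dots,a_n)$, having one acute corner and one obtuse corner.
\end{enumerate}

\begin{definition}
A \emph{marked disk} is a disk of type \textup{(P)}, \textup{(Z)}, or \textup{(O)}, together with an interior edge issuing from a boundary vertex $v$, as follows.
\begin{itemize}
\item In \textup{(P)}, $v$ is the puncture carrying $a_ia_{i+1}$, and the edge separates the quadrants of $a_i$ from those of $a_{i+1}$.
\item In \textup{(Z)}, $v$ is the flat vertex of the root over $\x$, and the edge is the interior edge at $v$.
\item In \textup{(O)}, $v$ is the obtuse corner, and the edge is either of the two interior edges at $v$.
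\end{itemize}
\end{definition}

So a whole term has exactly one marking, and a disk of type (O) has exactly two. Figure~\ref{fig:obtuse} shows an example of the latter.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.6]
\fill[gray!12] (0,.5)--(0,0)--(2,0)--(2,1)--(1,1)--(1,.5)--cycle;
\draw[red,thick] (0,.5)--(0,0)--(2,0)--(2,1)--(1,1)--(1,.5);
\draw[blue,thick] (1,.5)--(0,.5);
\draw[blue,thick,dashed] (1,.5)--(2,.5);
\draw[red,thick,dashed] (1,.5)--(1,0);
\foreach \px/\py in {0/0,1/0,2/0,2/1,1/1}
  \draw[fill=white] (\px,\py) circle (.025);
\fill (0,.5) circle (.02);
\fill (1,.5) circle (.02);
\node[left] at (0,.5) {$\x$};
\node[above left] at (1,.5) {$v$};
\foreach \px/\py/\lb in {0.1/0.1/3,0.9/0.1/2,1.1/0.1/3,1.9/0.1/2,1.9/0.9/1,1.1/0.9/4}
  \node at (\px,\py) {$\scriptstyle\lb$};
\end{tikzpicture}
\caption{\textbf{The two cuts at an obtuse corner.} Here $\beta$ is horizontal. The dashed blue cut gives the term $m^0_3(m^0_4(\x,\rho_3,\rho_{23},\rho_2),\rho_1,\rho_4)$. The dashed red cut gives $m^0_3(\x,\rho_3,\mu^0_4(\rho_{23},\rho_2,\rho_1,\rho_4))$.}
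\label{fig:obtuse}
\end{figure}

\begin{proposition}\label{prop:cut}
There is a bijection from marked disks to broken terms that preserves the tiles.
\end{proposition}

\begin{proof}
\emph{Cutting.} Let $D$ be a marked disk. Leave $v$ along the marked edge, go straight through each interior crossing, and stop at the first vertex $v'$ that is a puncture or lies on $\partial D$. By Lemma~\ref{lem:straight}, the path $\gamma$ so traced is embedded. In particular it does stop, and $v'\neq v$. We cut $D$ along $\gamma$, and examine the two ends in turn.

First open only a short slit at $v$. In (P), the chord $a_ia_{i+1}$ splits into $a_i$ and $a_{i+1}$. In (Z), the flat vertex splits into two acute corners. In (O), the obtuse corner splits into an acute corner and a flat vertex. The outcome always has the same description:
\begin{enumerate}[leftmargin=3em]
\item[$(*)$] The boundary is a red arc from $\x$ to $\y$, carrying the chords $a_1,\dots,a_n$, followed by a blue arc. Both corners are acute. The slit lies on the arc of its own color.
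\end{enumerate}
Now extend the slit to $v'$.
\begin{itemize}
\item If $v'$ is an interior puncture, it becomes a boundary puncture with four quadrants. This is (C).

\item If $v'$ is a boundary puncture, then $\gamma$ is red, and the cut joins the red arc to itself. It splits off a disk with red boundary, which we root at the side containing $\gamma$. The chord at $v'$ factors into a part $a'$ in this disk and a part $\tau$ in the remaining module disk. This is (E), in its first or second form according as $v'$ precedes or follows the slit.

\item If $v'$ is a boundary crossing, it is not acute, since it meets an interior edge. It is not obtuse, since $v'\neq v$. So it is flat, and the boundary there has the color opposite to that of $\gamma$. The cut joins the red arc to the blue arc and leaves two module disks. This is (M).
\end{itemize}

\emph{Zipping.} A broken term has a distinguished pair of sides, which start out over the same half-edge of $\HD$ with their tiles on opposite banks. In (C), these are the two sides at $\sigma$. In (E), they are the root and the side at $\tau$ that the non-zero product $\tau a'$ or $a'\tau$ places against it. In (M), consider the two corners over $\z$. Turning clockwise through the first leads from red to blue, and through the second from blue to red. Quadrants of these two kinds alternate around $\z$. So the two corners occupy adjacent quadrants, which share exactly one half-edge, and we take the sides over it.

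Being straight, the two sides lie over the same path for as long as both last. Glue them together until one of them ends, and call the far end of the seam $v$. We have glued two disks along an arc or, in (C), folded together two adjacent segments of the red arc. Every new interior vertex has four quadrants, so the result is a tiled disk.

Just before the seam is finished, we have a slit disk as in $(*)$. Closing the slit identifies two vertices over the same point of $T^2$, not both flat. Two punctures give (P). A corner and a flat vertex give (O). Two corners give a flat vertex on a boundary without corners. That boundary is red by Lemma~\ref{lem:straight}, and rooting it at the side through $v$ gives (Z). In each case the last edge of the seam is a marking.

\emph{The two maps are inverse.} The seam is straight, its inner vertices are interior crossings, and it begins at a puncture or on the boundary. It is therefore the path $\gamma$ of the marking it produces, and cutting undoes zipping. Conversely, the two copies of $\gamma$ left by a cut begin the distinguished pair of sides. They pass only flat vertices until they reach the copies of $v$, where at least one of the sides ends. So zipping undoes cutting.
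\end{proof}

\subsection{The \texorpdfstring{$\Ainf$}{A infinity} relations}
\label{sec:relations}

\begin{theorem}\label{thm:main}
For every genus one diagram $\HD$, the operations $m^w_{1+n}$ on $\CFAm(\HD)$ satisfy the weighted $\Ainf$ relations over $\Algm^{U,V}$. In particular, this holds for the diagram $\CD_p$ of the $(p,1)$-cable, for every $p$.
\end{theorem}

\begin{proof}
By multilinearity, we may take each input $a_i$ to be a chord or $1$. If some $a_i=1$, the only summands of Equation~\eqref{eq:relation} that can survive are the two in which $\mu^0_2$ or $m^0_2$ absorbs this input, and they are equal.

Suppose that all the inputs are chords, and fix $\y$ and a monomial. Counting configurations with this monomial, Proposition~\ref{prop:cut} gives
\[
\#\{\text{broken terms}\}=\#\{\text{whole terms}\}+2\,\#\{\text{disks of type (O)}\}.
\]
Hence the total number of terms is even.
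\end{proof}

\subsection{Cables}
\label{sec:cables}

Sethi generates the module disks of $\CD_p$ from a finite list, using three moves from \cite[Section~9.2]{LOT23}. We check that this produces exactly the disks we have counted. The moves are:
\begin{enumerate}
\item glue module disks from $\x$ to $\z$ and from $\z$ to $\y$ along their red sides at $\z$, when the last chord of the first and the first chord of the second have non-zero product;
\item glue a square to a side that joins two punctures;
\item glue together the two sides at a chord of length four that is neither first nor last.
\end{enumerate}
Each zips a broken term into a term of type (P), and so yields a module disk. Call a module disk \emph{basic} if all its chords have length one.

\begin{proposition}\label{prop:moves}
For any genus one diagram, every module disk is obtained from basic disks by finitely many moves.
\end{proposition}

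\begin{proof}
We induct on the number of interior edges. A module disk $D$ that is not basic has interior edges at boundary punctures, and each of these is a marking of type (P). If one of the resulting cuts has type (M) or (C), it undoes move (1) or (3).

Otherwise all these cuts have type (E). Choose one whose algebra disk $E$ has the fewest tiles. An interior edge of $E$ at a boundary puncture would begin a cut of $D$ that stays in $E$ and splits off a smaller disk. So all chords of $E$ have length one, and $E$ is a single square. The chosen cut undoes move (2).
\end{proof}

For $p\geq2$, we describe $\CD_p$ by a lift $\widetilde\beta\subset\RR^2$ of its $\beta$-circle. Begin with the horizontal line at height $1/2$. In each column, push a finger upward through the edges at heights $1,\dots,p-1$, tapering it so that its vertical translates are nested. The curve meets the vertical edges over a generator $x$. The left and right walls of a finger meet the edge at height $p-i$ over generators $b_i$ and $c_i$. The basepoint $\mathsf w$ lies inside the tip of the finger, and $\mathsf z$ lies in the corner labeled $4$.

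\begin{proposition}[{cf.\ \cite[Proposition~3.16]{Set25}}]\label{prop:basic}
The basic disks of $\CD_p$ are of two kinds. The first are the two halves into which a single arc of $\beta$ cuts the square. They give, for $1\leq i\leq p-2$,
\begin{align*}
m^0_2(b_{p-1},\rho_4)&=Vx, & m^0_4(x,\rho_3,\rho_2,\rho_1)&=Ub_{p-1},\\
m^0_3(b_i,\rho_4,\rho_3)&=Vb_{i+1}, & m^0_3(b_{i+1},\rho_2,\rho_1)&=Ub_i,\\
m^0_5(c_1,\rho_2,\rho_1,\rho_4,\rho_3)&=Vb_1, & m^0_1(b_1)&=Uc_1,\\
m^0_3(c_i,\rho_4,\rho_3)&=UVc_{i+1}, & m^0_3(c_{i+1},\rho_2,\rho_1)&=c_i,\\
m^0_4(c_{p-1},\rho_4,\rho_3,\rho_2)&=UVx, & m^0_2(x,\rho_1)&=c_{p-1}.
\end{align*}
The second are the parts of a column that lie under $\widetilde\beta$ and above one of the heights $0,\dots,p-2$. They give $m^0_3(x,\rho_3,\rho_2)=U^px$ and $m^0_1(b_i)=U^ic_i$ for $2\leq i\leq p-1$.
\end{proposition}

\begin{proof}
Lift a basic disk $D$ to $\RR^2$, with its blue arc on $\widetilde\beta$. Split $D$ along all its interior red edges. None of these touches the red arc, so that arc lies in a single piece $F$, over some square $Q$. The adjacency graph of the tiles of $F$ maps locally injectively to that of the regions of $Q$, which is a tree. Thus $F$ embeds in $Q$. It is cut out by arcs of $\widetilde\beta\cap Q$, of which there are at most two, and the red arc of $D$ is a maximal red part of $\partial F$.

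If $F$ is cut out by one arc, then $\partial F\subset\partial D$, so $D=F$ is a half of the square. Otherwise $F$ lies between the two walls of a finger, and the red arc is the lower or the upper red part of $\partial F$. The blue arc joins its ends over the tip of the finger, and so $\partial D$ maps to a simple closed curve. Its winding numbers count tiles. The upper choice would make them negative, and the lower choice gives a disk of the second kind. The operations are read off from these disks.
\end{proof}

\section{Algebraic properties of \texorpdfstring{$\CFAm$}{CFA minus}}
\label{sec:properties}

We turn to the uniqueness theorem for the cable. Once $U=1$, the generators $b_i$ and $c_i$ cancel in pairs. This will confine every obstruction to an isomorphism to the single generator $x$.

\subsection{The type D module}

Write $\Algm$ for the torus algebra over $\FF_2[W]$, with $W$ in place of $UV$, and give $W$ length four. Counting the corners of squares shows that $\mu^w_n$ raises total length by $4w$. Let $J$ be the ideal generated by $W$ and $\rho_4$. The quotient $\Algm/J$ is the \emph{hat} algebra $\widehat\Alg$, and every operation other than $\mu^0_2$ takes values in $J$.

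We recall the following from \cite{LOT20,LOT23}. A \emph{weighted type D module} is a module $P$ over the idempotents with a map $\delta\colon P\to\Algm\otimes P$ whose iterates satisfy $\sum_{n,w}(\mu^w_n\otimes\Id)\circ\delta^n=0$. For two such structures $\delta$ and $\varepsilon$ on $P$, the maps $f\colon P\to\Algm\otimes P$ form a chain complex, with
\[
df=\sum_{i,j,w}(\mu^w_{i+1+j}\otimes\Id)\circ\varepsilon^j\circ f\circ\delta^i .
\]
These sums are finite in each length, and Lemma~\ref{lem:gradings} will bound the lengths. As is usual in the $\Ainf$ setting, an \emph{isomorphism} means a cycle of degree zero whose leading part, here the part of length zero, is invertible.

Let $\fM$ be a weighted module over $\Algm^{U,V}$, free over $R$, and graded using the big grading group as in \cite[Section~4.1]{Set25}. Call $\fM$ an \emph{extension} of $\CFAa(\CD_p)$ if $\fM/V\fM$ equals $\CFAa(\CD_p)=\CFAm(\CD_p)/V\CFAm(\CD_p)$ as a graded $\Ainf$-module over $\widehat\Alg[U]$. Tensoring with the dualizing bimodule \cite[Section~7]{LOT23} gives a graded weighted type D module
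\[
\mathcal D(\fM)=\fM_{U,V=1}\boxtimes\CFDDm(\Id)
\]
on the span $P$ of $x$ and the $b_i$ and $c_i$.

We need its differential only modulo $J$. A term of the tensor product that has positive weight, or that applies an operation other than $\mu^0_2$ on the output side, has its coefficient in $J$. What remains is the tensor product with the \emph{hat} bimodule:
\begin{align*}
\delta(\y)\equiv{}&1\otimes m^0_1(\y)+\rho_3\otimes m^0_2(\y,\rho_1)+\rho_2\otimes m^0_2(\y,\rho_2)+\rho_1\otimes m^0_2(\y,\rho_3)\\
&+\rho_{23}\otimes m^0_3(\y,\rho_2,\rho_1)+\rho_{12}\otimes m^0_3(\y,\rho_3,\rho_2)\\
&+\rho_{123}\otimes\bigl(m^0_4(\y,\rho_3,\rho_2,\rho_1)+m^0_2(\y,\rho_{123})\bigr).
\end{align*}
The big grading equates the power of $V$ in an operation with its weight plus the number of occurrences of $\rho_4$ in its inputs. So the operations above carry no $V$, and $\delta$ modulo $J$ is the same for all extensions.

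The operation $m^0_2(\,\cdot\,,\rho_{123})$ vanishes. Indeed, a disk of weight zero with a single chord can only be built by move (1), from other such disks, and no basic disk has chord sequence $(\rho_2)$. Proposition~\ref{prop:basic} now shows that the length zero part of $\delta$ is the map $\partial$ with
\begin{equation}\label{eq:zero}
\partial b_i=c_i,\qquad \partial c_i=\partial x=0,
\end{equation}
and that
\begin{equation}\label{eq:x}
\delta(x)\equiv\rho_{12}\otimes x+\rho_3\otimes c_{p-1}+\rho_{123}\otimes b_{p-1}\pmod J.
\end{equation}

\subsection{Gradings}

The intermediate grading group $G$ of \cite[Section~4]{LOT21} consists of certain triples $(m;a,b)$ in $(\frac12\ZZ)^3$ with $a+b\in\ZZ$. The product is
\[(m;a,b)(m';a',b')=(m+m'+ab'-a'b;\,a+a',\,b+b').\]
A map has degree $k$ if it multiplies gradings by $\lambda^k$, where $\lambda=(1;0,0)$. We have $\gr(\rho_{12})=(-\frac12;1,0)$ and $\gr(\rho_{34})=(-\frac32;-1,0)$, while $W$ and the chords of length four have grading $(-2;0,0)$.

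The grading on $P$ is the same for all extensions. As for any solid torus, the grading set is $G/H$ with $H$ infinite cyclic, and we take $\gr(x)=H$. Since $\delta$ has degree $-1$, Equation~\eqref{eq:x} shows that $H$ contains $\lambda\gr(\rho_{12})=(\frac12;1,0)$. This is not a proper power in $G$, so $H=\{(\frac l2;l,0)\mid l\in\ZZ\}$.

\begin{lemma}\label{lem:gradings}
The maps $P\to\Algm\otimes P$ of a given degree have coefficients of bounded length. In degree $-1$, the only possible coefficients from $x$ to $x$ are $\rho_{12}$ and $\rho_{34}$.
\end{lemma}

\begin{proof}
The gradings allowed for a coefficient between two given generators form a set $gHg'$, in which $m$ is determined by $(a,b)$. Basis elements of $\Algm$ realize finitely many pairs $(a,b)$, and their component $m$ tends to $-\infty$ as the length grows. This proves the first claim.

For a basis element of $\iota_0\Algm\iota_0$, the value of $\lambda\gr$ is $(1-2k;0,0)$ if the length is $4k$. If the length is $4k+2$, it is $(\frac12-2k;1,0)$ or $(-\frac12-2k;-1,0)$. Only the last two, with $k=0$, lie in $H$.
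\end{proof}

\subsection{Uniqueness}

\begin{theorem}
For every extension $\fM$ of $\CFAa(\CD_p)$, the graded weighted type D modules $\mathcal D(\fM)$ and $\mathcal D(\CFAm(\CD_p))$ are isomorphic.
\end{theorem}

\begin{proof}
Let $\delta$ and $\varepsilon$ be the two differentials on $P$, and let $\mathcal K$ be the subcomplex of maps with coefficients in $J$. Then $d\Id=\delta+\varepsilon$ is a cycle of degree $-1$ in $\mathcal K$. It suffices to write it as $dh$ with $h\in\mathcal K$ of degree zero, for then $\Id+h$ is an isomorphism.

For a map $f$, let $\phi(f)\in\FF_2$ be the coefficient of $\rho_{34}\otimes x$ in $f(x)$ plus the coefficient of $\rho_4\otimes x$ in $f(b_{p-1})$. By Equations~\eqref{eq:zero} and~\eqref{eq:x}, the coefficient of $\rho_{1234}\otimes x$ in the structure relation for $\delta$ at $x$ is $1+\phi(\delta)$, where the $1$ comes from the curvature. The same holds for $\varepsilon$, so $\phi(\delta+\varepsilon)=0$. Moreover, $\phi(dh)=0$ for all $h\in\mathcal K$: by the same equations, both summands equal the coefficient of $\rho_4\otimes x$ in $h(c_{p-1})$.

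We show that any cycle $g\in\mathcal K$ of degree $-1$ with $\phi(g)=0$ is a boundary in $\mathcal K$. Let $g_\ell$ be the non-zero part of $g$ of least length $\ell$. The part of $d$ that preserves length is $f\mapsto\partial f+f\partial$, so $g_\ell$ commutes with $\partial$. By Lemma~\ref{lem:gradings}, the only possible term of $g_\ell$ from $x$ to $x$ is $\rho_{34}$. If it occurred, then $\ell=2$, so $g$ would have no coefficient $\rho_4$, and $\phi(g)$ would be $1$. Hence $\pi g_\ell\pi=0$, where $\pi$ is the projection of $P$ onto $x$.

Define $s$ by $s(c_i)=b_i$ and $s(b_i)=s(x)=0$, so that $\partial s+s\partial=\Id+\pi$. The map $h=sg_\ell+\pi g_\ell s$ lies in $\mathcal K$, has degree zero, and satisfies
\[
\partial h+h\partial=g_\ell+\pi g_\ell\pi=g_\ell .
\]
So $g+dh$ is a cycle in the kernel of $\phi$, all of whose coefficients are longer than $\ell$. By Lemma~\ref{lem:gradings}, finitely many such steps reduce $g$ to zero.
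\end{proof}

\end{document}
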